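\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[The 3D PKS system at the critical mass]{Global bounded solutions\\ of the 3D Patlak-Keller-Segel system\\ at the critical mass via shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong shear flow is known to prevent blow-up in the Patlak-Keller-Segel system on $\T^3$ when the cell mass is strictly less than $16\pi^2$. Bedrossian and He left open what happens at the critical mass itself. We settle this case on $\T^3$: for every bounded initial density of mass $16\pi^2$ and every sufficiently strong shear flow without plateaus, the solution is global, bounded, and converges to a constant. Global boundedness persists when the mass exceeds $16\pi^2$ by a small multiple of the cross-stream variance of the initial density, and it can fail for a large multiple. In particular, among data bounded by a large number $K$, the true threshold lies above $16\pi^2$ by an amount of order exactly $1/K$.
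\end{abstract}

\maketitle

\section{Introduction}

We study the parabolic-elliptic Patlak-Keller-Segel (PKS) system in a shear flow on $\T^3$, where $\T=\R/2\pi\mathbb Z$:
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\partial_t n+A\,b(y,z)\,\partial_x n=\Delta n-\nabla\cdot(n\nabla c),\\[2pt]
-\Delta c=n-\bar n,\qquad \int_{\T^3}c=0,\\[2pt]
n|_{t=0}=\nin\geq0 .
\end{array}\right.
\end{equation}
The unknowns are the density $n$ of the cells and the concentration $c$ of the signal they emit. The flow has profile $b$ and amplitude $A\ge 0$. The mass $M=\int_{\T^3}\nin$ is conserved, and $\bar n=M/(2\pi)^3$.

For $A=0$ this is the model of Patlak \cite{Pa} and Keller-Segel \cite{KS}. In the plane, solutions with finite second moment are global below the mass $8\pi$ and blow up above it \cite{BDP}. At the mass $8\pi$ they are global but concentrate to a Dirac mass as $t\to\infty$ \cite{BCM}; see also \cite{Wei18,BC}. In three dimensions, blow-up occurs at every mass \cite{CPZ}.

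Kiselev-Xu \cite{KX} found that a strongly mixing flow can prevent blow-up; see also \cite{IXZ}. A shear flow is more limited, because it does not act on densities independent of $x$. These solve the 2D system, so the natural threshold for \eqref{eq:main} is $8\pi$ per unit length in $x$, that is, $M=16\pi^2$. Below it the following result is known, written here in our normalization of the mass.

\begin{Thm}[Bedrossian-He, \cite{BH}]\label{thm:BH}
Let $b=b(y)\in C^3(\T)$ have finitely many critical points, all non-degenerate. Let $\nin\in H^1\cap L^\infty(\T^3)$ have a positive lower bound, and let $M<16\pi^2$. Then the solution of \eqref{eq:main} is global for all sufficiently large $A$.
\end{Thm}

For each $M>16\pi^2$ there are solutions that blow up for every $A$. In a remark following their theorem, Bedrossian and He point out the remaining question:

\smallskip
\emph{Does a strong shear flow still prevent blow-up when the mass is exactly critical?}
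\smallskip

The later three-dimensional results known to us also require a strict inequality. He \cite{He} treated the fully parabolic system with time-dependent shear flows for $M<16\pi^2$. For the PKS-Navier-Stokes system near Couette flow, Cui-Wang-Wang \cite{CWW} assumed $M<\frac{24}{5}\pi^2$, and Cui-Wang-Wang-Wei \cite{CWWW} reached $M<16\pi^2$. Wang-Wei-Zhang \cite{WWZ} recently included the critical mass for the PKS-Navier-Stokes system, but in the plane. The difficulty at equality is that the 2D free energy no longer controls the entropy. Moreover, 2D global existence would not be enough: a flow of fixed amplitude controls the $x$-dependent modes only while the density stays below a fixed level.

Our approach comes from Cui-Wang-Wang-Wei-Yang \cite{CWWWY}, who showed that, near a strong Couette flow in a channel, an arbitrarily weak logistic term removes the restriction on the mass. Their point is that the shear reduces a supercritical 3D problem to a critical 2D problem with small, time-integrable errors, and that in a critical problem a weak extra effect decides the outcome. System \eqref{eq:main} has no logistic term. We show that the background $\bar n$ can play the same role: it pushes apart any density that has almost collapsed to a line.

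To state the result, write $Y=(y,z)$, let $|Y|$ be the distance to the origin in $\T^2$, and define the cross-stream variance
\[
V=\min_{a\in\T^2}\int_{\T^3}|Y-a|^2\,\nin\,dxdY .
\]
We assume that $b$ has no plateaus, in the sense that
\begin{equation}\label{eq:b}
b\in C^1(\T^2),\qquad |\{Y\in\T^2: b(Y)=s\}|=0\quad\text{for every }s\in\R .
\end{equation}

\begin{Thm}\label{thm:main}
There are absolute constants $\gamma_0,\gamma_1,C_0>0$ with the following property. Let $b$ satisfy \eqref{eq:b} and let $K\geq1$. There is $A_0=A_0(b,K)$ such that, for every non-zero $\nin$ with $0\le\nin\le K$, the solution of \eqref{eq:main} behaves as follows.
\begin{itemize}
\item Case I (up to and including the critical mass): if $M\le16\pi^2$ and $A\ge A_0$, the solution is global,
\begin{equation}\label{eq:bound}
\sup_{t\ge0}\|n(t)\|_{L^\infty}\le (2K)^{C_0K},
\end{equation}
and $\|n(t)-\bar n\|_{L^2}=O(e^{-t/4})$ as $t\to\infty$.
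\item Case II (slightly above it): if $M\le16\pi^2+\gamma_0V$ and $A\ge A_0$, the solution is global and \eqref{eq:bound} holds.
\item Case III (sharpness): if $\nin$ is independent of $x$ and $16\pi^2+\gamma_1V\le M\le18\pi^2$, the solution blows up in finite time for every $A$.
\end{itemize}
\end{Thm}

\begin{Rem}
Every profile in Theorem \ref{thm:BH} satisfies \eqref{eq:b}, so Case I answers the question on $\T^3$. No lower bound on $\nin$ is needed, and $A_0$ does not depend on the distance from $M$ to $16\pi^2$.
\end{Rem}

\begin{Rem}
Let $M_*(K)$ be the supremum of the masses up to which all data with $\nin\le K$ give global solutions for all large $A$. If $M\ge14\pi^2$ and $\nin\le K$, then $V\ge12\pi^2/K$; see \eqref{eq:V}. The datum $K\mathbf 1_{\{|Y|\le r\}}$ with mass $M\le18\pi^2$ has $V\le81\pi^2/K$. Cases II and III therefore give, for large $K$,
\[
16\pi^2+\frac{12\pi^2\gamma_0}{K}\le M_*(K)\le16\pi^2+\frac{81\pi^2\gamma_1}{K}.
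\]
\end{Rem}

\begin{Rem}
For data independent of $x$, Case I says that on the square torus every 2D solution of mass $8\pi$ is bounded and becomes uniform, in contrast with the plane. Bedrossian and He also prove a version of Theorem \ref{thm:BH} on $\T\times\R^2$, and their remark applies to it as well. There the conclusions of Cases I and II cannot hold, because of the $x$-independent solutions of \cite{BCM,BDP}. We do not decide whether $x$-dependent solutions of critical mass on $\T\times\R^2$ are global for large $A$.
\end{Rem}

\begin{Rem}\label{rem:local}
We use the standard local theory, obtained by a contraction argument for Duhamel's formula with the heat semigroup, the shear term being written as $\partial_x(Abn)$. There is a unique maximal solution on $[0,T_*)$. It is locally bounded, continuous in $L^2$, and positive and classical for $t>0$. The function $\|n(t)\|_{L^\infty}$ is continuous on $(0,T_*)$, its upper limit at $t=0$ is at most $\|\nin\|_{L^\infty}$, and it is unbounded if $T_*<\infty$.
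\end{Rem}

\noindent\textbf{Notations}:
\begin{itemize}
\item We write $f_0=\frac1{2\pi}\int_\T f\,dx$ and $f_{\neq}=f-f_0$. Norms and integrals of functions of $Y$ alone are taken over $\T^2$.
\item The mass of $n_0$ is $m=M/2\pi$, so the critical case is $m=8\pi$.
\item $B_r(a)$ is a ball in $\T^2$, and $G$ is the Green function of $\T^2$: $-\Delta G=\delta_0-\frac1{4\pi^2}$ and $\int G=0$. Thus $c_0=G*n_0$.
\item In double integrals, $ff'$ stands for $f(Y)f(Y')\,dYdY'$.
\item $C$ denotes absolute constants, which may change between occurrences. Numbered constants are absolute and fixed.
\end{itemize}

Section \ref{sec:ideas} explains the method and reduces global existence to three propositions, which are proved in Sections \ref{sec:nonzero}, \ref{sec:zero} and \ref{sec:infty}. Section \ref{sec:end} treats convergence and blow-up. The appendix contains three auxiliary estimates.

\section{Key ideas and proof of the main result}\label{sec:ideas}

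\subsection{Splitting the cell density}
Averaging \eqref{eq:main} in $x$ gives
\begin{equation}\label{eq:n0}
\partial_tn_0=\Delta n_0-\nabla\cdot(n_0\nabla c_0)-\nabla\cdot R,\qquad
R=(n_{\neq}\nabla_Yc_{\neq})_0=(n\nabla_Yc_{\neq})_0,
\end{equation}
and the remainder solves
\begin{equation}\label{eq:nneq}
\partial_tn_{\neq}+Ab\,\partial_xn_{\neq}-\Delta n_{\neq}=-\nabla\cdot\Phi,\qquad
\Phi=n_{\neq}\nabla c_0+(n\nabla c_{\neq})_{\neq}.
\end{equation}
We have $\|\nabla c_{\neq}\|_{L^2}\le\|n_{\neq}\|_{L^2}$ and $\|\nabla c_0\|_{L^\infty}\le C\|n\|_{L^\infty}$. Hence
\begin{equation}\label{eq:R1}
\|R\|_{L^1}\le\|n_{\neq}\|_{L^2}^2,\qquad
\|R\|_{L^2}+\|\Phi\|_{L^2}\le C\|n\|_{L^\infty}\|n_{\neq}\|_{L^2}.
\end{equation}
The Cauchy-Schwarz inequality in $x$ gives $|R|^2\le n_0\,(n|\nabla c_{\neq}|^2)_0$, so that
\begin{equation}\label{eq:R2}
\int_{\T^2}\frac{|R|^2}{n_0}\le\|n\|_{L^\infty}\|n_{\neq}\|_{L^2}^2 .
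\end{equation}
By Lemma \ref{lem:ED}, the linear part of \eqref{eq:nneq} decays at a rate $\Lambda=\Lambda(A)$ that tends to infinity with $A$. As long as $n$ is bounded, all the errors in \eqref{eq:n0} will therefore have small time integrals.

\subsection{Repulsion from collapse}
Near the origin, $G+\frac1{2\pi}\log|Y|$ is smooth, has Laplacian $\frac1{4\pi^2}$, and has the symmetries of the square. Its Hessian at $0$ is thus $\frac1{8\pi^2}{\rm Id}$, and
\begin{equation}\label{eq:G}
Y\cdot\nabla G(Y)=-\frac1{2\pi}+\frac{|Y|^2}{8\pi^2}+O(|Y|^4).
\end{equation}
The following formal computation motivates the proof. If $R=0$ and $n_0$ were supported in a small disc, \eqref{eq:G} would give
\[
\frac d{dt}\int|Y|^2n_0\approx4m\Big(1-\frac m{8\pi}\Big)+\frac1{8\pi^2}\iint|Y-Y'|^2n_0n_0' .
\]
At $m=8\pi$ the first term vanishes, and the second makes the variance grow. This favourable sign is the one behind the existence theorem of Ding-Jost-Li-Wang \cite{DJLW} for the stationary equation at $8\pi$.

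The solution is not compactly supported, however, and cutting off $|Y|^2$ in the usual way produces errors as large as the gain. In Lemma \ref{lem:weight} we instead bend $|Y|^2$ slowly, over many dyadic scales, so that the distant cells also contribute with the right sign. The resulting moment cannot become small. Consequently the mass of $n_0$ in small discs stays a fixed distance below $8\pi$, and the free energy controls the entropy again.

\subsection{The energy functional}
For $T<T_*$ set
\[
E_1(T)=\sup_{t\le T}e^{\Lambda t/5}\|n_{\neq}(t)\|_{L^2},\quad
E_2(T)=\sup_{t\le T}\|n_0(t)\|_{L^2},\quad
E_3(T)=\sup_{t\le T}\|n(t)\|_{L^\infty}.
\]

\subsection{Closing the estimates}
We prove global existence and \eqref{eq:bound} under the assumption of Case II, which contains Case I.

\textbf{Step 1.} Let $B\ge K$ be a number to be fixed below, and let $T$ be such that
\begin{equation}\label{eq:boot}
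E_3(T)\le2B .
\end{equation}

\textbf{Step 2.} We establish the following three propositions. None of the constants in them depends on $B$.

\begin{Prop}\label{prop:1}
If \eqref{eq:boot} holds and $\Lambda\ge C_1B^2$, then $E_1(T)\le3\|(\nin)_{\neq}\|_{L^2}$.
\end{Prop}

\begin{Prop}\label{prop:2}
There are $\gamma_0>0$, $C_2\ge C_1$ and $C_3$ such that, if $M\le16\pi^2+\gamma_0V$, \eqref{eq:boot} holds and $\Lambda\ge C_2K^3B^2$, then $E_2(T)\le(2K)^{C_3K}$.
\end{Prop}

\begin{Prop}\label{prop:3}
There is $C_0\geq 1$ such that $E_3(T)\le(2K)^{C_0K}$ under the assumptions of Proposition \ref{prop:2}.
\end{Prop}

\textbf{Step 3.} Fix $B=(2K)^{C_0K}$, and choose $A_0$ so that $\Lambda(A)\ge C_2K^3B^2$ for all $A\ge A_0$. By Remark \ref{rem:local}, \eqref{eq:boot} holds for small $T$. Proposition \ref{prop:3} improves it to $E_3(T)\le B$. By continuity this bound holds on all of $[0,T_*)$, and so $T_*=\infty$. The remaining assertions of Theorem \ref{thm:main} are proved in Section \ref{sec:end}.

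\section{Estimate for the non-zero modes: Proof of Proposition \ref{prop:1}}\label{sec:nonzero}

Put $\tau=3/\Lambda$. By \eqref{eq:R1} and \eqref{eq:boot}, $\|\Phi\|_{L^2}\le C_4B\|n_{\neq}\|_{L^2}$. We take $C_1=48C_4^2$, so that $C_4^2B^2\tau\le\frac1{16}$. The energy estimate for \eqref{eq:nneq} reads $\frac d{dt}\|n_{\neq}\|_{L^2}^2\le\frac12\|\Phi\|_{L^2}^2$, and it gives
\begin{equation}\label{eq:short}
\|n_{\neq}(s+t)\|_{L^2}^2\le2\|n_{\neq}(s)\|_{L^2}^2,\qquad 0\le t\le\tau,\quad s+t\le T .
\end{equation}
Suppose $s+\tau\le T$, and write $n_{\neq}(s+t)=S_A(t)n_{\neq}(s)+g(t)$, where $S_A$ is the semigroup in Lemma \ref{lem:ED}. The function $g$ solves \eqref{eq:nneq} with the same forcing and zero initial value. Therefore
\[
\|g(\tau)\|_{L^2}^2\le\frac12\int_s^{s+\tau}\|\Phi\|_{L^2}^2\,dt\le\frac1{16}\|n_{\neq}(s)\|_{L^2}^2 .
\]
Since $e^{\pi/2-3}<\frac14$, Lemma \ref{lem:ED} now yields $\|n_{\neq}(s+\tau)\|_{L^2}\le\frac12\|n_{\neq}(s)\|_{L^2}$. Iterating and using \eqref{eq:short} on the last interval, we find
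\[
\|n_{\neq}(t)\|_{L^2}\le2\sqrt2\cdot2^{-t/\tau}\|(\nin)_{\neq}\|_{L^2}\le3e^{-\Lambda t/5}\|(\nin)_{\neq}\|_{L^2}.
\]
This proves Proposition \ref{prop:1}. \qed

In particular, when $\Lambda\ge C_2K^3B^2$,
\begin{equation}\label{eq:small}
\int_0^T\|n_{\neq}\|_{L^2}^2\,dt\le\frac{CK^2}{\Lambda}\le\frac{C}{C_2KB^2}.
\end{equation}

\section{Estimate for the zero mode: Proof of Proposition \ref{prop:2}}\label{sec:zero}

\subsection{Construction of the weight}
By \eqref{eq:G} there is $\rho\in(0,1]$ such that
\begin{equation}\label{eq:G2}
\frac{|Y|^2}{16\pi^2}\le Y\cdot\nabla G(Y)+\frac1{2\pi}\le|Y|^2\qquad\text{for }0<|Y|\le\rho .
\end{equation}

\begin{Lem}\label{lem:weight}
There are $\varphi\in C^\infty(\T^2)$, $r_0\in(0,\rho/2)$ and $\kappa_0>0$ such that
\[
\varphi=|Y|^2\ \text{ on }B_{r_0}(0),\qquad \kappa_0|Y|^2\le\varphi\le\min\{|Y|^2,1\}\ \text{ on }\T^2,
\]
and
\begin{equation}\label{eq:L}
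L\varphi:=4+\Delta\varphi+8\pi\nabla G\cdot\nabla\varphi>0\qquad\text{on }\T^2\setminus\{0\}.
\end{equation}
\end{Lem}

\begin{proof}
Mollifying $(1-s)_+$, we obtain a smooth, convex, non-increasing function $\Theta\ge0$ with $\Theta(s)=1-s$ for $s\le\frac12$ and $\Theta(s)=0$ for $s\ge\frac32$. Choose $r_0$ so small that $\log\frac{\rho}{2r_0}>\frac{16\pi}{\rho^2}$. There is then a smooth function $k$ with
\[
k=0\ \text{ on }[0,r_0],\qquad k=\frac2{\rho^2}\ \text{ on }\Big[\frac\rho2,\infty\Big),\qquad 0\le rk'(r)\le\frac1{8\pi}.
\]
Define
\[
h(r)=\Theta\big(r^2k(r)\big),\qquad\varphi(Y)=\int_0^{|Y|}2r\,h(r)\,dr .
\]
We have $0\le h\le1$, $h=1$ on $[0,r_0]$, and $h=0$ for $r\ge\frac{\sqrt3}2\rho$. So $\varphi$ is smooth on $\T^2$ and has the stated bounds. For $r=|Y|>0$, we have $\nabla\varphi=2hY$ and $\Delta\varphi=4h+2rh'$, and \eqref{eq:G2} gives
\[
L\varphi\ge4(1-h)+2rh'+\frac{r^2h}{\pi}.
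\]

If $r\le\rho/2$, then $r^2k\le\frac12$ and $h=1-r^2k\ge\frac12$. The right side equals $-2r^3k'+r^2h/\pi$, which is at least $r^2/4\pi$.

If $r\ge\rho/2$, put $s=2r^2/\rho^2$. The right side equals
\[
4\big(1-\Theta(s)+s\Theta'(s)\big)+\frac{r^2\Theta(s)}\pi .
\]
The bracket is non-negative by convexity, and it equals $1$ wherever $\Theta(s)=0$. Hence the sum is positive.
\end{proof}

For a bounded function $f\ge0$ on $\T^2$ with mass $m$, write $\varphi_a=\varphi(\cdot-a)$ and
\[
I_a(f)=\int f\varphi_a,\qquad J(f)=\min_{a\in\T^2}I_a(f),\qquad
W_a(f)=\int f\big(\Delta\varphi_a+\nabla(G*f)\cdot\nabla\varphi_a\big).
\]
Equation \eqref{eq:n0} implies
\begin{equation}\label{eq:moment}
\frac d{dt}I_a(n_0)=W_a(n_0)+\int R\cdot\nabla\varphi_a .
\end{equation}

\begin{Lem}\label{lem:W}
There are absolute constants $\sigma>0$, $J_*\in(0,1]$ and $C_5$ such that the following hold.
\begin{itemize}
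\item[(i)] If $7\pi\le m\le9\pi$ and $I_a(f)=J(f)\le J_*$, then
\[
W_a(f)\ge\sigma J(f)-5(m-8\pi)_+ .
\]
\item[(ii)] If $8\pi\le m\le9\pi$, then $W_a(f)\le C_5I_a(f)-4(m-8\pi)$ for every $a$.
\end{itemize}
\end{Lem}

\begin{proof}
After a translation we may take $a=0$. We symmetrize the nonlinear term, as in \cite{Na,SS}. Since $\nabla G$ is odd,
\begin{equation}\label{eq:sym}
W_0(f)=\iint\cK\,ff'+\Big(1-\frac m{8\pi}\Big)\int f\Delta\varphi,
\end{equation}
where
\[
\cK(Y,Y')=\frac{\Delta\varphi(Y)+\Delta\varphi(Y')}{16\pi}+\frac12\big(\nabla\varphi(Y)-\nabla\varphi(Y')\big)\cdot\nabla G(Y-Y').
\]
The kernel $\cK$ is symmetric and is continuous off the diagonal. It is bounded because $|\nabla G(Y)|\le C/|Y|$. Also $|\Delta\varphi-4|\le C\varphi$, whence
\begin{equation}\label{eq:lap}
\Big|\int f\Delta\varphi-4m\Big|\le CI_0(f).
\end{equation}

For $Y,Y'\in B_{r_0}(0)$ we have $\cK=\frac1{2\pi}+(Y-Y')\cdot\nabla G(Y-Y')$. By \eqref{eq:G2},
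\begin{equation}\label{eq:inner}
\frac{|Y-Y'|^2}{16\pi^2}\le\cK(Y,Y')\le|Y-Y'|^2\qquad\text{for }Y,Y'\in B_{r_0}(0).
\end{equation}
For $|Y|\ge r_0$ we have $\cK(Y,0)=L\varphi(Y)/16\pi$, which is positive by \eqref{eq:L}. By compactness there is $r_1\in(0,r_0/2)$ such that $\cK$ has a positive lower bound on $\{|Y|\ge r_0,\ |Y'|\le r_1\}$. Combining this with \eqref{eq:inner}, we find $\kappa_1>0$ with
\begin{equation}\label{eq:K}
\cK(Y,Y')\ge\kappa_1|Y-Y'|^2\ge\kappa_1\varphi(Y-Y')\qquad\text{for all }Y\in\T^2,\ |Y'|\le r_1 .
\end{equation}

\textbf{Proof of (i).} Write $J=J(f)$, and let $m'$ be the mass of $f$ in $\{|Y|>r_1\}$. Then $m'\le J/(\kappa_0r_1^2)$. We split the double integral in \eqref{eq:sym} into three parts.
\begin{itemize}
\item On $\{|Y'|\le r_1\}$ we use \eqref{eq:K} and the inequality $\int f\varphi_{Y'}\ge J$.
\item On $\{|Y|\le r_1<|Y'|\}$ the kernel is non-negative, by symmetry.
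\item On the remaining set we use $|\cK|\le C$.
\end{itemize}
This gives
\[
\iint\cK\,ff'\ge\kappa_1(m-m')J-C(m')^2 .
\]
If $J_*$ is small enough, the right side is at least $\sigma J$ with $\sigma=\pi\kappa_1$, and \eqref{eq:lap} gives $0\le\int f\Delta\varphi\le40\pi$. Now (i) follows from \eqref{eq:sym}.

\textbf{Proof of (ii).} By \eqref{eq:inner} and the boundedness of $\cK$, we have $\cK(Y,Y')\le C(\varphi(Y)+\varphi(Y'))$ everywhere. Insert this and \eqref{eq:lap} in \eqref{eq:sym}, and use $4m/8\pi\ge4$.
\end{proof}

\subsection{The zero mode does not concentrate}

\begin{Lem}\label{lem:local}
There are absolute constants $\gamma_0>0$ and $\theta_0\in(0,\frac14]$ such that, under the assumptions of Proposition \ref{prop:2} with $C_2$ large, we have $m\le9\pi$ and
\begin{equation}\label{eq:local}
\int_{B_{\sqrt\theta}(a)}n_0(t)\le8\pi-\theta,\qquad\theta:=\frac{\theta_0}K,
\end{equation}
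for all $a\in\T^2$ and $t\in[0,T]$.
\end{Lem}

\begin{proof}
Since $V\le2\pi^2M$, any choice $\gamma_0\le1/(18\pi^2)$ gives $M\le18\pi^2$, that is, $m\le9\pi$. If $m<7\pi$, then \eqref{eq:local} is trivial, so assume $m\ge7\pi$. Because $(\nin)_0\le K$, every ball of radius $K^{-1/2}$ carries at most $\pi$ of its mass. Hence
\begin{equation}\label{eq:V}
V\ge2\pi\cdot\frac{6\pi}K .
\end{equation}
Write $J(t)=J(n_0(t))$. Lemma \ref{lem:weight} gives $\kappa_0V/2\pi\le J(0)\le9\pi$. Set
\[
j=\frac{J_*J(0)}{18\pi}.
\]
Then $2j\le\min\{J(0),J_*\}$, and $j\ge\kappa_2/K$ for an absolute $\kappa_2>0$. Moreover,
\[
m-8\pi\le\frac{\gamma_0V}{2\pi}\le\frac{18\pi\gamma_0}{\kappa_0J_*}\,j .
\]
We fix $\gamma_0$ so small that this implies
\begin{equation}\label{eq:excess}
(m-8\pi)_+\le\min\Big\{\frac\sigma5,\frac14\Big\}\,j .
\end{equation}

We claim that $J(t)>j$ on $[0,T]$. By \eqref{eq:moment}, the functions $t\mapsto I_a(n_0(t))$ are Lipschitz, uniformly in $a$. So $J$ is Lipschitz too. Let $t\in(0,T)$ be a point of differentiability of $J$, and let $a$ be a minimizer at time $t$. The function $I_a(n_0)-J$ is non-negative and vanishes at $t$, so its derivative vanishes there. Therefore \eqref{eq:moment}, Lemma \ref{lem:W}(i), \eqref{eq:excess} and \eqref{eq:R1} show that
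\[
J'(t)\ge-C\|n_{\neq}(t)\|_{L^2}^2\qquad\text{for a.e. $t$ with } j\le J(t)\le2j .
\]
If the claim failed, there would be an interval on which $J$ goes from $2j$ to $j$ while staying between these values. Integrating over it and using \eqref{eq:small}, we would get
\[
\frac{\kappa_2}K\le j\le\frac C{C_2K},
\]
which is false for large $C_2$. The claim follows.

Finally let $r^2=j/36\pi$. Since $\varphi\le\min\{|Y|^2,1\}$, for every $a$ we have
\[
j\le I_a(n_0)\le r^2m+m-\int_{B_r(a)}n_0 .
\]
Here $r^2m\le j/4$ and $m\le8\pi+j/4$, so $\int_{B_r(a)}n_0\le8\pi-j/2$. This proves \eqref{eq:local} with $\theta_0=\min\{\kappa_2/36\pi,\,1/4\}$.
\end{proof}

\subsection{Entropy and $L^2$ estimates}
As in \cite{BH}, we use the 2D free energy of the zero mode. Let
\[
\cF(f)=\int f\log f-\frac12\int f\,(G*f),\qquad\cD(t)=\int n_0\,|\nabla(\log n_0-c_0)|^2 .
\]
From \eqref{eq:n0} and \eqref{eq:R2},
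\[
\frac d{dt}\cF(n_0)=-\cD+\int R\cdot\nabla(\log n_0-c_0)\le-\frac12\cD+B\|n_{\neq}\|_{L^2}^2 .
\]
Since $\int f(G*f)\ge0$, the initial free energy is at most $9\pi\log K$. For large $C_2$, \eqref{eq:small} therefore yields
\begin{equation}\label{eq:F}
\cF(n_0(t))+\frac12\int_0^t\cD\,ds\le9\pi\log K+1,\qquad t\le T .
\end{equation}
By Lemma \ref{lem:local}, we may apply Lemma \ref{lem:HLS} with $\theta=\theta_0/K$ and $r=\sqrt\theta$. Together with \eqref{eq:F}, it gives
\[
\int n_0\log^+n_0\le S:=CK\log(2K).
\]

Next we multiply \eqref{eq:n0} by $n_0$ and apply Lemma \ref{lem:L3}:
\begin{align*}
\frac12\frac d{dt}\|n_0\|_{L^2}^2+\|\nabla n_0\|_{L^2}^2
&=\frac12\int n_0^2(n_0-\bar n)+\int R\cdot\nabla n_0\\
&\le\frac12\|\nabla n_0\|_{L^2}^2+e^{CS}+\|R\|_{L^2}^2 .
\end{align*}
The Poincar\'e inequality $\|n_0\|_{L^2}^2\le\|\nabla n_0\|_{L^2}^2+m^2/4\pi^2$ and \eqref{eq:R1} then lead to
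\[
\frac d{dt}\|n_0\|_{L^2}^2+\|n_0\|_{L^2}^2\le e^{CS}+CB^2\|n_{\neq}\|_{L^2}^2 .
\]
By \eqref{eq:small}, the time integral of the last term is at most $1$ for large $C_2$. We conclude that
\[
E_2(T)^2\le4\pi^2K^2+e^{CS}+1,
\]
which proves Proposition \ref{prop:2}. \qed

\section{Estimate for the $L^\infty$-norm: Proof of Proposition \ref{prop:3}}\label{sec:infty}

Propositions \ref{prop:1} and \ref{prop:2} give $\|n(t)\|_{L^2}\le E:=(2K)^{CK}$ on $[0,T]$, and we may assume $E\ge K$. As in \cite{CWWWY}, we pass from $L^2$ to $L^\infty$ by the Moser-Alikakos iteration \cite{Al}, in which the flow plays no part.

Let $p=2^i$ with $i\ge2$, and put $g=n^{p/2}$. Testing \eqref{eq:main} with $pn^{p-1}$ gives
\[
\frac d{dt}\|g\|_{L^2}^2+\frac{4(p-1)}p\|\nabla g\|_{L^2}^2=(p-1)\int_{\T^3}n^p(n-\bar n)\le pE\|g\|_{L^4}^2 .
\]
We use $\|g\|_{L^2}\le C\|g\|_{L^4}$, the Gagliardo-Nirenberg inequality $\|g\|_{L^4}\le C\|g\|_{L^1}^{1/10}\|g\|_{H^1}^{9/10}$ on $\T^3$, and Young's inequality. They give
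\[
\frac d{dt}\|g\|_{L^2}^2+3\|g\|_{H^1}^2\le CpE\|g\|_{L^4}^2\le2\|g\|_{H^1}^2+C(pE)^{10}\|g\|_{L^1}^2 .
\]
Let $N_p=\max\{K,\ \sup_{t\le T}\|n(t)\|_{L^p}\}$. Since $\|g\|_{L^1}^2=\|n\|_{L^{p/2}}^p$ and $\|\nin\|_{L^p}^p\le(2\pi)^3K^p$, it follows that
\[
N_p\le\big(C(pE)^{10}\big)^{1/p}N_{p/2}.
\]
Now $N_2\le E$, $\sum_{i\ge2}2^{-i}=\frac12$ and $\sum_i i2^{-i}<\infty$. Letting $i\to\infty$, we obtain $E_3(T)\le CE^6\le(2K)^{C_0K}$. \qed

\section{Convergence and blow-up: End of the proof of Theorem \ref{thm:main}}\label{sec:end}

\subsection{Convergence in Case I}
We use the uniqueness theorem of Lin-Lucia \cite{LL}: on the square torus, for $0<m\le8\pi$, the only solution of
\begin{equation}\label{eq:MF}
-\Delta\psi=m\Big(\frac{e^\psi}{\int e^\psi}-\frac1{4\pi^2}\Big),\qquad\int\psi=0,
\end{equation}
is $\psi=0$.

The solution is global and bounded, so $\cF(n_0)$ is bounded below. By \eqref{eq:F}, there are times $t_i\to\infty$ with $\cD(t_i)\to0$. At these times,
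\[
\|\nabla n_0-n_0\nabla c_0\|_{L^2}^2\le B\,\cD(t_i)\to0 .
\]
Thus $n_0(t_i)$ is bounded in $H^1\cap L^\infty$. A subsequence converges in $L^2$ to a function $f$ of mass $m$ with $\nabla f=f\nabla\psi$, where $\psi=G*f$ is Lipschitz. Then $fe^{-\psi}$ is constant, and so $\psi$ solves \eqref{eq:MF}. Hence $f=\bar n$. By Proposition \ref{prop:1}, the function $w=n-\bar n$ satisfies $\|w(t_i)\|_{L^2}\to0$ along this subsequence.

The energy identity for $w$, together with the Poincar\'e and Sobolev inequalities on $\T^3$, gives
\[
\frac12\frac d{dt}\|w\|_{L^2}^2=-\|\nabla w\|_{L^2}^2+\bar n\|w\|_{L^2}^2+\frac12\int_{\T^3}w^3
\le-\big(1-\bar n-C\|w\|_{L^2}\big)\|\nabla w\|_{L^2}^2 .
\]
Here $\bar n\le2/\pi$, and $1-2/\pi>\frac13$. For a large $i$ in the subsequence, the bracket exceeds $\frac14$ at $t=t_i$. It stays above $\frac14$ afterwards, because $\|w\|_{L^2}$ then decreases. Therefore $\|w(t)\|_{L^2}\le e^{-(t-t_i)/4}\|w(t_i)\|_{L^2}$ for $t\ge t_i$.

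\subsection{Blow-up in Case III}
Take $\gamma_1=C_5/2$. By uniqueness the solution is independent of $x$, so $R=0$. Let $a$ attain the minimum in the definition of $V$, and put $I(t)=I_a(n_0(t))$ and $\delta=m-8\pi$. The assumptions give $0<\gamma_1V/2\pi\le\delta\le\pi$. Since $\varphi\le|Y|^2$,
\[
C_5I(0)\le\frac{C_5V}{2\pi}\le2\delta .
\]
By \eqref{eq:moment} and Lemma \ref{lem:W}(ii), $I'\le C_5I-4\delta$. Hence $I$ decreases and $I'\le-2\delta$ on $(0,T_*)$. As $I$ is positive, $T_*\le I(0)/2\delta<\infty$. This completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{Auxiliary estimates}

\subsection{Enhanced dissipation}
The compactness argument below is of the kind used in \cite{CKRZ}.

\begin{Lem}\label{lem:ED}
Let $b$ satisfy \eqref{eq:b}, and let $S_A(t)$ be the semigroup generated by $\Delta-Ab\,\partial_x$ on $L^2(\T^3)$. There is $\Lambda(A)\ge0$, with $\Lambda(A)\to\infty$ as $A\to\infty$, such that
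\[
\|S_A(t)f_{\neq}\|_{L^2}\le e^{\pi/2-\Lambda(A)t}\|f_{\neq}\|_{L^2},\qquad t\ge0 .
\]
\end{Lem}

\begin{proof}
Wei \cite{Wei21} proved that an $m$-accretive operator $H$ on a Hilbert space satisfies $\|e^{-tH}\|\le e^{\pi/2-t\Psi(H)}$, where
\[
\Psi(H)=\inf\{\|(H-is)f\|:\ s\in\R,\ f\in D(H),\ \|f\|=1\}.
\]
On the Fourier mode $e^{ikx}$, $S_A(t)$ acts as $e^{-k^2t}e^{-tH_{kA}}$, where $H_\lambda=-\Delta_Y+i\lambda b$. So the estimate holds with $\Lambda(A)=\inf_{|\lambda|\ge A}\Psi(H_\lambda)$.

Suppose that $\Lambda(A)$ does not tend to infinity. Then there are $|\lambda_j|\to\infty$, $s_j\in\R$ and $f_j$ with $\|f_j\|_{L^2}=1$ such that
\[
g_j=-\Delta f_j+i\lambda_j(b-s_j)f_j
\]
is bounded in $L^2$. The real and imaginary parts of $\langle g_j,f_j\rangle$ show that $\|\nabla f_j\|_{L^2}$ and $s_j$ are bounded. Along a subsequence, $s_j\to s$ and $f_j\to f$ in $L^2$, with $\|f\|_{L^2}=1$. Also $(b-s_j)f_j=(g_j+\Delta f_j)/i\lambda_j\to0$ in $H^{-1}$. Hence $(b-s)f=0$, which contradicts \eqref{eq:b}.
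\end{proof}

\subsection{Functional inequalities}
Constants in inequalities of Moser-Trudinger type improve when the mass is spread out; see \cite{ChL}. We need the following quantitative version of this principle.

\begin{Lem}\label{lem:HLS}
Let $f\ge0$ be bounded on $\T^2$, with mass at most $9\pi$. Suppose that $0<r\le\frac12$, $0<\theta\le1$, and $\int_{B_r(a)}f\le8\pi-\theta$ for all $a$. Then
\[
\cF(f)\ge\frac\theta{8\pi}\int f\log^+f-C\log\frac1r .
\]
\end{Lem}

\begin{proof}
The logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL,Be} states that a bounded, compactly supported $g\ge0$ on $\R^2$ with mass $\mu$ satisfies
\[
\iint\log\frac1{|Y-Y'|}\,gg'\le\frac\mu2\int g\log g+\frac{\mu^2}2(1+\log\pi-\log\mu).
\]
The last term is at most $C\mu$. Apply the inequality to $g=f\mathbf 1_{B_r(a)}$, whose mass $\mu_a$ is at most $8\pi-\theta$:
\begin{equation}\label{eq:ball}
\frac1{4\pi}\iint_{B_r(a)\times B_r(a)}\log\frac1{|Y-Y'|}\,ff'\le\Big(1-\frac\theta{8\pi}\Big)\int_{B_r(a)}f\log^+f+C\mu_a .
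\end{equation}
Let $\omega(Y)=|B_r(0)\cap B_r(Y)|/\pi r^2$. Integrating \eqref{eq:ball} over $a\in\T^2$ and dividing by $\pi r^2$, we get
\[
\frac1{4\pi}\iint\omega(Y-Y')\log\frac1{|Y-Y'|}\,ff'\le\Big(1-\frac\theta{8\pi}\Big)\int f\log^+f+C .
\]
Since $0\le1-\omega(Y)\le\min\{1,|Y|/r\}$ and $G\le\frac1{2\pi}\log\frac1{|Y|}+C$, we have
\[
G(Y)\le\frac{\omega(Y)}{2\pi}\log\frac1{|Y|}+C\log\frac1r .
\]
The last two bounds and $\int f\log f\ge\int f\log^+f-C$ prove the lemma.
\end{proof}

The last estimate goes back to Biler-Hebisch-Nadzieja \cite{BHN}.

\begin{Lem}\label{lem:L3}
Let $0\le f\in H^1(\T^2)$ have mass at most $9\pi$, and suppose $\int f\log^+f\le S$ with $S\ge1$. Then
\[
\int f^3\le\frac12\|\nabla f\|_{L^2}^2+e^{CS}.
\]
\end{Lem}

\begin{proof}
For $N>1$ let $g=(f-N)_+$. Then $f^3\le8g^3+4N^2f$ and $\|g\|_{L^1}\le S/\log N$. The Gagliardo-Nirenberg and Poincar\'e inequalities give
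\[
\|g\|_{L^3}^3\le C\|g\|_{L^1}\|g\|_{H^1}^2\le\frac{CS}{\log N}\big(\|\nabla f\|_{L^2}^2+1\big).
\]
It remains to take $\log N$ equal to a large absolute multiple of $S$.
\end{proof}

\end{document}
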